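\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observ}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{convention}{Convention}

\newcommand{\mon}{\mathfrak{C}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\rest}{{\upharpoonright}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title{Dependent theories and representation over linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

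\begin{abstract}
Cohen and Shelah showed that the theories representable over pure sets are the stable ones. We solve the corresponding problem for linear orders: a complete first order theory is representable over linear orders if and only if it is dependent (NIP) and treeless. The main step is a local-to-global theorem for the linear orders definable in such a theory.
\end{abstract}

\maketitle

\section{Preliminaries}

\begin{convention}
$T$ is a complete first order theory, of any cardinality, and $\mon$ is its monster model.
\begin{enumerate}
\item Sets, tuples and models are small. A \emph{global} type is a type over $\mon$. Members of $\bS(C)$ have finitely many variables.
\item A condition on tuples is \emph{closed} over $C$ if it is type-definable over $C$, and \emph{open} if its negation is closed. By compactness, closed conditions are preserved by existential quantifiers. If two closed conditions partition a closed set, then each is given there by a single formula.
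\item $I+J$ is the concatenation of the sequences $I$ and $J$.
\end{enumerate}
\end{convention}

\begin{definition}\label{def:rep}
\leavevmode
\begin{itemize}
\item $T$ is \emph{representable over linear orders} if there is an infinite cardinal $\mu$ such that for every $M\models T$ there are a linear order $I$ and a map $f:M\to{}^{\mu}I$ satisfying, for all finite $\bar a,\bar b$ from $M$,
\[
\tp_{\rm qf}(f(\bar a),\emptyset,I)=\tp_{\rm qf}(f(\bar b),\emptyset,I)\ \Rightarrow\ \tp(\bar a)=\tp(\bar b).
\]
\item $T$ is \emph{representable by binary relations} if there is an infinite cardinal $\chi$ such that every $M\models T$ has a colouring $c:M^2\to\chi$ for which $\langle c(a_i,a_j):i,j<n\rangle$ determines $\tp(a_0,\dots,a_{n-1})$.
\end{itemize}
\end{definition}

\begin{observ}\label{obs:rep}
\leavevmode
\begin{itemize}
\item The map $f$ may also carry one of $2^\mu$ colours: code it by $\mu$ coordinates which take two fixed values.
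\item The first notion is representability, in the sense of \cite{CS,Sh}, in ${\rm Ex}^1_{\mu,\kappa}(\mathfrak k^{\rm or})$ for some $\mu,\kappa$. This is the class of linear orders enriched by a partition and by partial unary functions which decrease the index in the partition. In one direction, use the universe $I\sqcup M$ with the coordinates of $f$ as the functions. In the other, let $f(a)$ list the closure of the image of $a$ under the functions, and colour $a$ by its isomorphism type.
\item The first notion implies the second, with $\chi=2^\mu$.
\end{itemize}
\end{observ}

\begin{definition}[{\cite[\S3]{KRS}}]
The \emph{shape} of a finite set of branches of a lexicographically ordered tree is the isomorphism type of the ordered meet-tree which it generates. A family $\langle a_\eta:\eta\in{}^\omega\omega\rangle$ of finite tuples is \emph{shape-indiscernible} if for $\eta_0<\dots<\eta_{n-1}$ the type of $a_{\eta_0}\dots a_{\eta_{n-1}}$ depends only on the shape. $T$ is \emph{treeless} if every such family is an indiscernible sequence in the lexicographic order.
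\end{definition}

In \cite{KRS} tuples are attached to the inner nodes as well. The notion is the same, since one may put a constant tuple at all inner nodes, or append the tuple of a node to all branches above it. Appending constants shows that the property holds over parameters too. Stable theories and binary theories are treeless \cite{KRS}.

\begin{definition}[{\cite{Si20}, \cite[\S\S1--2]{KRS}}]
Let $\pi(x)$ be a consistent, deductively closed set of formulas over $\mon$. A \emph{$\pi$-sequence} over $C$ is a sequence with $a_k\models\pi\rest Ca_{<k}$. We call $\pi$ \emph{generically stable} over $C$ if:
\begin{enumerate}
\item[(i)] for every $\varphi(x,y)$, the condition $\varphi(x,b)\in\pi$ on $b$ is open over $C$;
\item[(ii)] each formula of $\pi$ holds for all but finitely many terms of each $\pi$-sequence.
\end{enumerate}
Every type $p$ over $C$ is contained in a largest such set $\pi_p$. We write $a\ind_Cb$, and say that $a$ is \emph{independent} from $b$ over $C$, if $a\models\pi_p\rest Cb$ for $p=\tp(a/C)$. In this case $\tp(a/Cb)$ is a \emph{generic extension} of $p$.
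\end{definition}

\begin{observ}\label{obs:gs}
For fixed $p$, the condition ``$a\models p$ and $a\ind_Cb$'' on $(a,b)$ is closed.

Let $\mathcal J$ be a family of formulas which is open over $C$ in the sense of (i). Let $\pi$ be generated by $p$ (or by $\pi_p$) and the negations of the members of $\mathcal J$. Suppose that $\pi$ is consistent, and that no $\psi(x,b)\in\mathcal J$ contains an infinite $Cb$-indiscernible $\pi$-sequence. By Ramsey's theorem $\pi$ is generically stable, so $\pi\subseteq\pi_p$.
\end{observ}

\begin{fact}[{\cite[2.1, 2.2, 4.8]{KRS}}]\label{fact:krs}
Let $T$ be treeless. Then $\ind$ is invariant, symmetric and of finite character, and:
\begin{enumerate}
\item $a\ind_Cbd$ iff $a\ind_Cb$ and $a\ind_{Cb}d$;
\item every type has a generic extension to every larger set;
\item for finite $a$ and any $B$ there is $C\subseteq B$ with $|C|\le|T|$ and $a\ind_CB$;
\item if $\tp(a/Cb)$ does not fork over $C$, then $a\ind_Cb$.
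\end{enumerate}
\end{fact}

(A step in the proof of the modelling property used in \cite{KRS} is repaired in \cite[2.7]{Ch}.)

\begin{fact}[shrinking of indiscernibles, see \cite{Si15}]\label{fact:shrink}
Let $T$ be dependent and $I$ an indiscernible sequence of finite tuples. For each formula with parameters, $I$ has a partition into finitely many convex parts such that the truth value on an increasing tuple depends only on the parts containing its terms. Hence, among more than $|T|+|D|$ disjoint intervals of $I$, one is indiscernible over $D$ and the rest of $I$.
\end{fact}

\section{Treeless dependent theories}

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $T$ is representable over linear orders;
\item $T$ is representable over linear orders with $\mu=2^{|T|}$;
\item $T$ is dependent and representable by binary relations;
\item $T$ is dependent and treeless.
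\end{enumerate}
\end{theorem}

\begin{discussion}
By \cite{CS}, the stable theories are those representable over sets. Shelah \cite[\S0]{Sh} records the conjecture that linear orders play the same role for dependent theories, and notes that it fails by the examples of Kaplan and Shelah \cite{KS1} (see also \cite{KS2}). Theorem \ref{thm:main} shows that trees are the only obstruction. It also answers, for dependent theories and $n=2$, the question in \cite{Sh} of which theories are representable by $n$-place relations.

The closest earlier structure theory is Simon's. He constructs linear orders locally in unstable dependent theories \cite{Si21}, and glues them in $\omega$-categorical structures of rank one \cite{Si22}. Here there is no assumption on categoricity, rank or language. The swapping argument in Lemma \ref{lem:wall} is in the spirit of \cite{Si21}, and Lemma \ref{lem:distal} is a variant of the results on domination and decomposition in \cite{Si13,Si20}.
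\end{discussion}

\begin{theorem}\label{thm:nec}
If $T$ is representable over linear orders, then it is dependent. If $T$ is representable by binary relations, then it is treeless.
\end{theorem}

\begin{proof}
Suppose $\varphi(x,y)$ shatters $\langle a_\alpha:\alpha<(2^\mu)^+\rangle$ inside a model represented by $f$. By the Erd\H os--Rado theorem we may pass to a subsequence of length $\mu^+$ on which the quantifier-free type of $f(a_\alpha)f(a_\beta)$, for $\alpha<\beta$, is constant. Each coordinate of $f(a_\alpha)$ is then monotone in $\alpha$. So for every $b$ the quantifier-free type of $f(a_\alpha)f(b)$ is eventually constant. Hence so is the truth value of $\varphi(a_\alpha,b)$, a contradiction.

Now let $\langle a_\eta\rangle$ be shape-indiscernible. By compactness it can be re-indexed by the branches of any ordered tree. Colour a pair $\eta<\nu$ by the values of $c$ on the entries of $a_\eta a_\nu$. Monochromatic sets of the same size and colour carry the same type. By Lemma \ref{lem:tree} and its mirror image, the fan, the right comb and the left comb with $n$ branches therefore carry the same type.

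Apply this to the shape-indiscernible family whose $\eta$-th tuple lists a copy of a fixed large shape placed above $\eta$, together with finitely many fixed branches lying outside. It follows that, inside any shape, a node with $n$ successors can be replaced by either comb without changing the type. These moves make every shape binary, and for $n=3$ they give the associative law. So all shapes of the same size carry the same type.
\end{proof}

\begin{discussion}
It remains to prove $(4)\Rightarrow(2)$. We first show that a cut in a definable order cannot depend essentially on two independent tuples (Lemma \ref{lem:cuts}). We then show that orders defined locally extend to whole types over models (Theorem \ref{thm:global}). Finally we embed a given model in one built step by step. At each step the new type either does not split over a small set, or is determined by positions in these orders.
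\end{discussion}

\begin{convention}
Until the end of \S\ref{sub:rep}, $T$ is dependent and treeless. Fact \ref{fact:krs} is used without mention.
\end{convention}

\subsection{Lines}

\begin{claim}[{cf.\ \cite[\S1]{KRS}}]\label{cl:equiv}
Let $\sim$ be an equivalence relation on the realizations of $p\in\bS(C)$ which is open over $C$ and has infinitely many classes. Then independent realizations are inequivalent.
\end{claim}

\begin{proof}
Let $\mathcal J$ consist of the formulas whose solutions in $p$ are pairwise equivalent. It is open, and the negations of its members are consistent with $p$. If $a'\sim a$, then $\tp(a'/Ca)$ contains a member of $\mathcal J$. So the terms of a $\pi$-sequence are pairwise inequivalent, and Observation \ref{obs:gs} applies.
\end{proof}

\begin{definition}
A \emph{line} over $C$ is an infinite sequence which is indiscernible and independent over $C$.

Let $\varphi(x,y)$ be over $C$. A \emph{$\varphi$-gap} for $d$ over $C$ is a line $J=J^-+J^+$ over $C$, whose halves are ordered like $\mathbb Q$ and are mutually indiscernible over $Cd$, such that $\varphi(x,d)$ is true on $J^-$ and false on $J^+$. A \emph{filler} is an infinite sequence $K$ such that $J^-+K+J^+$ is $C$-indiscernible.
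\end{definition}

\begin{observ}\label{obs:lines}
\leavevmode
\begin{enumerate}
\item Every type is the type of the terms of a line. If $a\equiv_Ea'$ over a model $E$, and $I$ is a Morley sequence over $Eaa'$ of a coheir of their type, then $a+I$ and $a'+I$ are lines over $E$.
\item A line over $C$ which is $Cb$-indiscernible is independent from $b$. (Stretch it. By local character a tail is independent from $b$ over the rest, hence over $C$.)
\item By Ramsey's theorem, finitely many infinite pieces of a line can be replaced by pieces which are mutually indiscernible over any given set, and hence independent from it. We call this \emph{extraction}. It preserves formulas true on a whole piece, and types over sets over which the pieces were already mutually indiscernible.
\end{enumerate}
\end{observ}

\begin{lemma}\label{lem:distal}
Let $I$ be a line over $C$, independent from $b$. Let $J\subseteq I$ be densely ordered without endpoints, such that every term of $I$ lies between two terms of $J$. If $J$ is $Cb$-indiscernible, then so is $I$.
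\end{lemma}

\begin{proof}
We may assume that $b$ and the terms are finite tuples, that $J$ is ordered like $\mathbb Q$, and that $I\setminus J$ is finite. After removing finitely many terms from $J$, the terms of $I\setminus J$ lie in irrational cuts of $J$.

An \emph{enlargement} is a $C$-indiscernible sequence obtained from $J$ by inserting terms in irrational cuts. Let $q=\tp(b/CJ)$. Let $\Gamma(y)$ say that $y\models q$ and that every enlargement is $Cy$-indiscernible. Since $b\ind_{CJ}I$, it suffices to show $\Gamma\subseteq\pi_q$.

\emph{Step 1.} There is a $C$-indiscernible sequence $L^-+X+L^+$ such that $L^\pm$ are ordered like $\mathbb Q$ and mutually indiscernible over $CbX$, $L^-+L^+\equiv_{Cb}J$, and:
\begin{itemize}
\item[$(*)$] if a finite $K$ is inserted in irrational cuts of $L^-$ and $L^+$, keeping the whole sequence $C$-indiscernible, then $L^-\cup K\cup L^+$ is $Cb$-indiscernible.
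\end{itemize}
Start with $X=\emptyset$ and $L^-+L^+=J$. If $K$ violates $(*)$, let the new $X$ be the whole sequence, including $K$. Add new pieces $L^\pm$ at its ends, realizing the limit types over everything so far. At limit stages do the same with the union. Each violation leaves behind a new interval, the old $L^-$ or $L^+$ with its part of $K$, which is not indiscernible over $Cb$ and the rest. By Fact \ref{fact:shrink} the process stops.

\emph{Step 2.} Fix irrational cuts $\mathfrak c_0<\mathfrak c_1<\cdots$ cofinal in $J$. Call $\langle b_k:k<\omega\rangle$ \emph{dominated} if some enlargement has a sequence $X_k$ in each $\mathfrak c_k$ such that
\[
(J_{<\mathfrak c_k},X_k,J_{>\mathfrak c_k},b_k)\equiv_C(L^-,X,L^+,b).
\]
This is a closed condition. Given $X_{<k}$, and any $b_k\models q$ over which $J\cup X_{<k}$ is indiscernible, we find $X_k$ by stretching $L^\pm$. So dominated sequences exist.

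Each $\psi\in\Gamma$ holds for almost all terms of a dominated sequence. Indeed, $\psi$ concerns an enlargement $J\cup K$ with $K$ finite. Consider the $k$ for which $\mathfrak c_k$ lies beyond $K$ and beyond the terms occurring in $\psi$. By $(*)$, $\psi(b_k)$ holds if $J\cup K\cup X_k$ is $C$-indiscernible. By compactness, indiscernibility for a finite set $\Delta$ of formulas suffices. The set $\Delta$ does not depend on $k$, since order automorphisms of a final segment of $J$ take these cuts to one another. Fact \ref{fact:shrink}, applied to $J\cup\bigcup_kX_k$ with parameters $K$, gives $\Delta$-indiscernibility for all large $k$.

\emph{Step 3.} Thus $\Gamma$ is consistent; close it deductively. Every $\Gamma$-sequence over $CJ$ is dominated: at stage $k$, first move $X_{<k}$ by an automorphism over $CJb_{<k}$ so that $J\cup X_{<k}$ is $Cb_k$-indiscernible, and at the end use compactness. By Erd\H os--Rado there is a dominated $CJ$-indiscernible sequence.

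Let $\mathcal J$ consist of the formulas containing no dominated $CJ$-indiscernible sequence. It is open. The set $\pi$ generated by $q$ and the negations of its members is consistent by extraction, and it contains $\Gamma$. So an indiscernible $\pi$-sequence is dominated, and lies in no member of $\mathcal J$. By Observation \ref{obs:gs}, $\Gamma\subseteq\pi\subseteq\pi_q$.
\end{proof}

\begin{claim}\label{cl:gap}
Let $I$ be a dense line over $C$ without endpoints, independent from $d$ and not $Cd$-indiscernible. Then a finite $F$, and a $\varphi$-gap $J$ for $d$ over $CF$ (for some $\varphi$), can be inserted between terms of $I$. The resulting line is independent from $d$, and is indiscernible over every part of $Cd$ over which $I$ is.
\end{claim}

\begin{proof}
Using limit types, insert sequences $L^-$ and $L^+$, mutually indiscernible over $Cd$, to the left and to the right of a finite witness to non-indiscernibility. By Lemma \ref{lem:distal}, $L^-+L^+$ is not $Cd$-indiscernible. So some formula changes its value when one term of an increasing tuple moves from $L^-$ to $L^+$. Let $F$ consist of the other terms, and let $J$ be the part of $L^-+L^+$ between them.
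\end{proof}

\begin{claim}\label{cl:separate}
Let $J$ be a $\varphi$-gap for $d$ over $C$, and let $d_1,d_2\models\tp(d/CJ)$ be independent over $CJ$. Then $\varphi(x,d_1)$ and $\varphi(x,d_2)$ disagree on all terms of some filler.
\end{claim}

\begin{proof}
The absence of such a filler is an open equivalence relation. Fill $J$ with many copies of $\mathbb Q$. Each cut between consecutive copies makes the resulting line a $\varphi$-gap for some realization of $\tp(d/CJ)$. So there are infinitely many classes, and Claim \ref{cl:equiv} applies.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $I$ be a line over $C$, with $I,a,b$ independent over $C$. If $I$ is indiscernible over $Ca$ and over $Cb$, then it is indiscernible over $Cab$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $a$, $b$ and the terms are finite tuples and that $I$ is dense without endpoints. After enlarging $C$, Claim \ref{cl:gap} gives a $\varphi$-gap $J$ for $ab$ which is indiscernible over $Ca$ and over $Cb$. Let $\theta=|T|+|C|$.

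We first find a line $\bar a=\langle a_i:i<(2^\theta)^+\rangle$ over $CJb$ in $\tp(a/CJb)$ such that $J$ is $C\bar a$-indiscernible. Take a $Ca$-indiscernible line $\sum_{k<\theta^+}J_k$, and tuples $b_k$ with $J_kb_k\equiv_{Ca}Jb$, such that the line, $a$ and the $b_k$ are independent over $C$. Let $D$ consist of $C$ and all the $J_k,b_k$, and let $\bar a$ be a line over $D$ in $\tp(a/D)$. Some $J_k$ is indiscernible over $Ca_{<\omega}$, hence over $C\bar a$. Conjugate $J_kb_k$ to $Jb$.

Consider lines $L=L_0+\dots+L_m$ over $C$ whose pieces are ordered like $\mathbb Q$ and mutually indiscernible over $C\bar ab$, with $L_0L_m\equiv_{C\bar ab}J^-J^+$. By Lemma \ref{lem:distal}, $L$ is indiscernible over $C\bar a$ and over $Cb$. Some $a_i,a_j$ with $i\neq j$ have the same type over $CbL$. Some $L_k+L_{k+1}$ is a $\varphi$-gap for $a_i$ over $Cb$ and the other pieces. By Claim \ref{cl:separate} and extraction, we can insert a piece on which $\varphi(x,a_i,b)$ and $\varphi(x,a_j,b)$ disagree. This increases the number of traces of the formulas $\varphi(x,a_i,b)$ on $L$.

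So for each $n$ there is such an $L$ with $n$ distinct boundaries between pieces, where $\varphi(x,a_{i(l)},b)$ changes its value at the $l$-th one. Choose a term $y_l$ on either side of the $l$-th boundary, with the $y_l$ increasing. All $2^n$ choices give tuples of the same type over $C\bar a$. Hence the $n$ pairs $(y_l,a_{i(l)})$ are shattered by conjugates of $b$, contradicting dependence.
\end{proof}

\begin{definition}
A $\varphi$-gap $J$ for $d$ over $C$ is \emph{atomic} if for every $CJd$-indiscernible filler $K$, one of the pairs $(J^-+K,J^+)$ and $(J^-,K+J^+)$ is mutually indiscernible over $Cd$.
\end{definition}

\begin{claim}\label{cl:atomic}
Every $\varphi$-gap for $d$ is atomic, or has a filler which is an atomic $\varphi$-gap for $d$.
\end{claim}

\begin{proof}
We build an increasing chain of lines independent from $d$, each with a convex $\varphi$-gap $J$. Suppose $K$ witnesses that $J$ is not atomic, and extract it over everything so far. By Lemma \ref{lem:distal}, $J^-+K+J^+$ is indiscernible over the rest of the current line, so $K$ can be inserted in it. By Lemma \ref{lem:trivial}, $J^-,K,J^+$ are mutually indiscernible over $Cd$.

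Say $\varphi(x,d)$ holds on $K$. The next gap is $K+J^+$, and no interval around the cut between $J^-$ and $K$ is indiscernible over $Cd$ and the rest of the line. At a limit stage, insert a new gap at the limit cut, using the two limit types. By Fact \ref{fact:shrink} the process stops.
\end{proof}

\subsection{Orders and cuts}

\begin{definition}
An \emph{order} on $P\in\bS(C)$ is a formula $x<y$ over $C$ which strictly linearly orders every independent family of realizations of $P$. Generic extensions of $P$ inherit it.
\begin{itemize}
\item A \emph{point} of $P$ is a realization which is independent over $C$ from the other points and parameters under discussion. Two orders \emph{agree} if they agree on pairs of points.
\item A \emph{cut} is a formula $\gamma(x)$, with any parameters, which defines an initial segment on points. Cuts which agree on points are identified. They form a chain $\Cut(P)$ under inclusion. A cut is \emph{proper} if it is neither empty nor everything.
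\item For any $a\models P$, $\hat a$ denotes the cut $x<a$.
\item A cut is \emph{over} $D\supseteq C$ if it is fixed by ${\rm Aut}(\mon/D)$. By compactness it is then given by a formula over $D$.
\item The \emph{span} of a generic extension $R$ of $P$ is the convex set of cuts whose restriction to $R$ is proper.
\end{itemize}
\end{definition}

Being a cut and equality of cuts are open conditions on the parameters, and strict inclusion is closed. A point $a$ has independent conjugates on both sides of it. So $\hat a\ne\gamma$, and $\gamma(a)$ holds iff $\hat a<\gamma$. By compactness, between a nonempty cut and a small set of smaller cuts there is a point. No proper cut is over $C$.

\begin{claim}\label{cl:cuts}
Let $P\in\bS(C)$ be ordered and $D\supseteq C$.
\begin{enumerate}
\item Let $\gamma(b)$ be a cut over $Db$ which is not over $D$. Independent conjugates of $b$ over $D$ give distinct cuts. Hence $\gamma(b)$ is not over any $D'\supseteq D$ with $D'\ind_Db$, and, for finite $b$, $\gamma(y)<\gamma(y')$ is an order on $\tp(b/D)$, the \emph{induced order}.
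\item If $R\in\bS(D)$ is a generic extension of $P$, then restriction is an isomorphism from the span of $R$ onto the proper cuts of $R$.
\item If $R_1,R_2\in\bS(D)$ are generic extensions of $P$, and the points of $R_1$ lie below those of $R_2$, then a cut over $D$ separates them.
\end{enumerate}
\end{claim}

\begin{proof}
(1) If $\gamma(b)$ had finitely many conjugates, the least would be over $D$. Now use Claim \ref{cl:equiv}. The induced order and its reverse are closed and complementary, hence definable.

(2) Between two cuts of the span choose points $z\equiv_Dz'$. The restrictions of $\hat z,\hat z'$ to $R$ are proper, so they are distinct by (1). This gives injectivity. Let $\delta$ be a proper cut of $R$. For a point $x$ of $P$ we have $\hat x\rest R\ne\delta$, since otherwise an independent conjugate of $x$ would contradict injectivity. So $\hat x\rest R<\delta$ and $\hat x\rest R>\delta$ are complementary closed conditions. The first defines a cut restricting to $\delta$.

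(3) Fix a point $z^*$ of $R_2$. For every $z\models R_1$ we have $\hat z\le\hat z^*$. (Otherwise take a point between them, and replace $z$ by a conjugate over this point, independent from $z^*$.) By compactness there is $Z\in R_1$ such that for all $z\in Z$ the formula $x<z$ is a cut $\hat z\le\hat z^*$.

Let $x',x\models P$ and $z\in Z$, with $x'<x$ and $x'\ind_CDxz$. If some $y\models P$ with $y\ind_CDxz$ satisfies $x<y<z$, then $x'<z$, as $y$ can be taken independent from $x'$ too. By compactness, the hypothesis ``$y\models P$ and $y\ind_CDxz$'' can be replaced by one of its formulas $\iota(y,x,z)$. Put
\[
\gamma(x):=(\exists z\in Z)(\exists y)\,[\iota(y,x,z)\wedge x<y\wedge y<z].
\]
For a point $x$, the formula $\gamma(x)$ holds if $\hat x<\hat z$ for some $z\in Z$, and only if $\hat x\le\hat z$ for some $z\in Z$. So $\gamma$ is a cut over $D$. It holds on $R_1$ and fails above $z^*$, hence on $R_2$.
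\end{proof}

\begin{lemma}\label{lem:cuts}
Let $P\in\bS(C)$ be ordered, $D\supseteq C$ and $a\ind_Db$. Every cut over $Dab$ is over $Da$ or over $Db$.
\end{lemma}

\begin{proof}
Let $\gamma(x,a,b)$ be a cut which is not over $D$. It is not over a model $E\supseteq D$ independent from $ab$, so it separates two points of the same type over $E$. By Observation \ref{obs:lines}(1) it separates two terms of a line of points. Lines are monotone. So after extending the line, possibly reversing it, and extracting, we get a $\gamma$-gap $J$ for $ab$ over $D$. By Claim \ref{cl:atomic} we may take it atomic.

By Lemma \ref{lem:trivial}, $J$ is not indiscernible over $Da$, say. So some formula over $DJa$ changes its value at the gap. By atomicity it agrees with $\gamma(x,a,b)$, or with its negation, on all $DJab$-indiscernible fillers. Let $b'$ be an independent conjugate of $b$ over $DJa$. Then $\gamma(x,a,b)$ and $\gamma(x,a,b')$ agree on all $DJabb'$-indiscernible fillers.

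Suppose these two cuts are distinct, and take a point $z$ between them. After extraction, $J$ is also an $(x<y)$-gap for $z$. Let $z'$ be an independent conjugate of $z$ over $DJabb'$. Claim \ref{cl:separate} and extraction give a filler between $z$ and $z'$, a contradiction. So the cuts are equal. Since $b\ind_{Da}b'$, the cut is over $Da$ by Claim \ref{cl:cuts}(1).
\end{proof}

\subsection{Monads}

When $C$ is a model, the next claim also follows from the equality of forking and dividing \cite{CK}.

\begin{claim}\label{cl:fix}
Let $\mathcal T$ be a nonempty closed set of global types, in any small tuple of variables, which is invariant under ${\rm Aut}(\mon/C)$. Then some $t\in\mathcal T$ contains $\varphi(y,d)\leftrightarrow\varphi(y,d')$ whenever $\varphi$ is over $C$, $d\equiv_Cd'$, and $\tp(d/C)$ has a global $C$-invariant extension.
\end{claim}

\begin{proof}
By compactness consider finitely many triples $\varphi_i,d_i,d_i'$. Let $s$ be the tensor product of invariant extensions of the types $\tp(d_i/C)$. Each $d_i$ and $d_i'$ is the $i$-th component of a realization of $s\rest C$. Let $D$ be the finite set of these realizations.

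Take $t\in\mathcal T$. By dependence, there is a finite Morley sequence $c_1,\dots,c_m$ of $s$ over $C$ which maximizes the total number of alternations in $t$ of the formulas $\varphi_i(y,(c_k)_i)$. If $c,c_1,\dots,c_m$ is again a Morley sequence, then $t$ gives the same values to $c$ and $c_1$. Now apply an automorphism over $C$ which takes $c_1,\dots,c_m$ to a Morley sequence of $s$ over $CD$. The image of $t$ is as required.
\end{proof}

\begin{definition}
Let $E$ be a model. A \emph{monad} over $E$ is a family $\nu=\langle\nu_p:p\in\bS(E)\rangle$, where $\nu_p$ is a global generic extension of $p$, such that $\nu_p$ restricts to $\nu_q$ on every subtuple on which $p$ restricts to $q$. This defines $\nu_p$ for infinite tuples as well. The restrictions of the types $\nu_p$ are called \emph{monadic over $E$}.
\end{definition}

For example, in a dense linear order a monad squeezes all realizations of each nonalgebraic $1$-type over $E$ into a single cut of $\mon$.

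\begin{claim}\label{cl:monad}
Let $E$ be a model.
\begin{enumerate}
\item There is an $E$-invariant monad $\rho$ over $E$.
\item If a Morley sequence of $\rho_p$ over $E$ is indiscernible over $D\supseteq E$, then the type of its terms over $D$ is monadic over $E$.
\item If $P\in\bS(E)$ is ordered and $\gamma<\gamma'$ are cuts, then $\nu_P$ lies between them for some monad $\nu$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $V$ enumerate a set containing $E$ and realizing all of $\bS(E)$. A monad amounts to a global generic extension of $\tp(V/E)$ in which subtuples of the same type over $E$ have the same type.

(1) These extensions form a closed invariant set. It is nonempty, since for any $D$ we can conjugate $V$ so that $\tp(D/V)$ is finitely satisfiable in $E$. Apply Claim \ref{cl:fix}.

(2) Widen the sequence to a Morley sequence $\langle V_k:k\in\mathbb Q\rangle$ of $\rho_{\tp(V/E)}$, and extract over an arbitrary $D'\supseteq D$. Let $y_0\equiv_Ey_0'$ be subtuples of $V_0$. Replacing $y_0$ by $y_0'$ in $\langle y_k:k\in\mathbb Q\rangle$ gives a Morley sequence of the same invariant type. By Lemma \ref{lem:distal} it is $D'$-indiscernible, so $y_0\equiv_{D'}y_0'$. Conclude by compactness.

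(3) Reversing the order if necessary, Morley sequences of $\rho_P$ increase. Take a point $z$ between $\gamma$ and $\gamma'$. Choose a Morley sequence below $z$, and continue it by realizing $\rho_P$ over everything; the continuation lies above $z$. Extract to get an $(x<y)$-gap for $z$. By Claim \ref{cl:separate}, some filler lies between $z$ and an independent conjugate of $z$ which is also between $\gamma$ and $\gamma'$. Extract it over the parameters of $\gamma,\gamma'$ and apply (2).
\end{proof}

\begin{lemma}\label{lem:agree}
If two orders on $P\in\bS(C)$ agree on some generic extension $R\in\bS(D)$, then they agree on $P$.
\end{lemma}

\begin{proof}
First let $C$ be a model. Write $\hat x_1,\hat x_2$ for the cuts of $x$ in the orders $<_1,<_2$. Claim \ref{cl:cuts}(2) gives a $D$-invariant isomorphism $g$ between the two spans of $R$, with $g(\hat x_1)=\hat x_2$ for $x\models R$. Choose a monad $\nu$ with $\nu_P$ inside the $<_1$-span of $R$, and let $R'=\nu_P\rest D$. Some point of $R$ lies between two points of $R'$, hence all do. So $R$ and $R'$ have the same $<_1$-span.

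For $z\models R'$, the cut $g(\hat z_1)$ is over $Dz$ but not over $D$. By Lemma \ref{lem:cuts} it is over $Cz$. Call it $h(z)$; by invariance this defines $h(z)$ for all $z\models P$. Through $\nu$, every pair of points of $P$ is conjugate over $C$ to a pair of points of $R'$. So $z<_1z'$ implies $h(z)<h(z')$.

Let $z<_1x$ be points of $P$; by conjugation assume $x\models R$. There is a point $z'$ of $R'$ with $z<_1z'<_1x$, so $h(z)<h(z')<\hat x_2$. Similarly $x<_1z$ implies $\hat x_2<h(z)$. Given $x<_1x'$, a point $z$ between them now shows $x<_2x'$.

For general $C$, suppose $x_0<_1x_1$ and $x_1<_2x_0$. Repeating the type of this pair and using Ramsey's theorem, we get a line which increases in $<_1$ and decreases in $<_2$. It is a line over some model $E\supseteq C$. Amalgamating the type of its terms over $E$ independently with a conjugate of $R$ gives a generic extension on which the orders agree. This contradicts the first case.
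\end{proof}

\subsection{Extending local orders}

The next lemma says that two orders which coincide for a while cannot branch apart.

\begin{lemma}\label{lem:branch}
Let $N\subseteq M,M'$ be models with $M\ind_NM'$. Let $P\in\bS(M)$ and $P'\in\bS(M')$ have orders $<$ and $<'$. Suppose that $R\in\bS(MM')$ extends both, that it is a generic extension of $R\rest N$, and that the orders agree on $R$. Then $R$ is cofinal in $P$ or in $P'$.
\end{lemma}

\begin{proof}
Suppose not. By Claim \ref{cl:cuts}(3), in both orders there are proper cuts over $MM'$ above $R$. Let $g:\Sigma\to\Sigma'$ be the isomorphism between the spans of $R$ in $P$ and in $P'$. Below, $u$ is a point of $P$ and $v$ is a point of $P'$.

\emph{Step 1: continuing $g$ up to a definable end.} The closed conditions
\[
\text{``some point $z$ of $R$ has $u<z<'v$''},\qquad
\text{``some point $z$ of $R$ has $z<u$ and $v<'z$''}
\]
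are disjoint. Let $\psi(u,v)$ be a formula over $MM'$ which is true on the first and false on the second. Put $G(v)=\psi(x,v)$ and $G'(u)=\neg\psi(u,x)$.

If $\hat v\in\Sigma'$, then $G(v)$ is the cut $g^{-1}(\hat v)$. It is not over $MM'$, so by Lemma \ref{lem:cuts} it is over $Mv$. It is also at most a fixed proper cut over $MM'$. The condition ``$G(v)$ is a cut over $Mv$, and is at most this bound'' is open in $v$.

For a cut $\beta$ over $MM'$ above $R$, let $B$ be the closed set of points which lie below $\beta$ and above some point of $R$. By Claim \ref{cl:cuts}(3), the intersection of all such $B$ is $\{v:\hat v\in\Sigma'\}$. By compactness we can fix a proper $\beta$ such that $G(v)$ is a proper cut over $Mv$ for all $v\in B$. Symmetrically, fix a proper cut $\alpha_0$ of $P$ over $MM'$, with corresponding set $A$, such that $G'(u)$ is a proper cut over $M'u$ for all $u\in A$. By Claim \ref{cl:cuts}(1), none of these cuts $G(v),G'(u)$ is over $MM'$. For $u\in A$ and $v\in B$,
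\[
\hat u<G(v)\iff\psi(u,v)\iff G'(u)<\hat v .
\]

Let $\gamma\le\beta$ be a cut of $P'$ lying above some point $c$ of $R$. Let $\tau(\gamma)$ consist of the points below $A$ and the points $u\in A$ with $G'(u)<\gamma$. For a point $u\in A$ we have $G'(u)\neq\gamma$, by Claim \ref{cl:cuts}(1). So the closed conditions ``$u<c$, or $u\in A$ and $G'(u)<\gamma$'' and ``$u\in A$ and $G'(u)>\gamma$'' partition $\alpha_0$. Thus $\tau(\gamma)$ is definable. By the displayed equivalence it is a cut. Put $\alpha=\tau(\beta)$, a proper cut over $MM'$.

We may assume that the cuts $G'(u)<\beta$, for $u\in A$, are cofinal below $\beta$. Indeed, suppose they all lie below $\hat v$, where $v\in B$. Then $G(v)\cap\alpha_0=\alpha$. As $G(v)$ is not over $MM'$, we get $G(v)>\alpha_0$ and $\alpha=\alpha_0$. So $G'(u)<\beta$ for all $u\in A$. The same failure with the two sides exchanged would give some $u\in A$ with $G'(u)>\beta$. So the assumption holds on at least one side.

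Consequently $\tau(\gamma)<\alpha$ for $\gamma<\beta$, and $\alpha$ is the supremum of these cuts.

\emph{Step 2: a third order.} By Claim \ref{cl:monad}(3), some monad over $M'$ sends $P'$ into $\Sigma'$. Apply it to two points on opposite sides of $\beta$, and conjugate back. We obtain a conjugate $(M_1,P_1,g_1:\Sigma_1\to\Sigma_1')$ of $(M,P,g)$ over $M'$, with $\beta\in\Sigma_1'$ and $M,M',M_1$ independent over $N$.

Let $\delta=g_1^{-1}(\beta)$. It is over $MM'M_1$. It is not over $M'M_1$, since $\beta$ is not. By Lemma \ref{lem:cuts} it is over $MM_1$.

Take a very long independent family $\langle M_j'\rangle$ of conjugates of $M'$ over $MM_1$. Let $\alpha_j,\tau_j,g_{1,j}$ be the corresponding conjugates, and $D=MM_1\cup\bigcup_jM_j'$. The $\alpha_j$ are pairwise distinct, while $\delta$ does not move. Choose a point $z$ of $P_1$ below $\delta$, so close to $\delta$ that for every $j$ the cut
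\[
H_j=\tau_j(g_{1,j}(\hat z))<\alpha_j
\]
is defined and exceeds every cut over $D$ which is below $\alpha_j$. Then $H_j$ is over $MM_1M_j'z$ but not over $D$. By Lemma \ref{lem:cuts} it is over $MM_1z$.

Some $M_j',M_k'$ with $\alpha_k<\alpha_j$ have the same type over $MM_1z$. Then $H_j=H_k$, whereas $H_k<\alpha_k<H_j$.
\end{proof}

\begin{theorem}\label{thm:global}
Let $N$ be a model and $p\in\bS(N)$. Every order on a generic extension of $p$ is the restriction of an order on $p$.
\end{theorem}

\begin{proof}
By compactness we may assume that the given order is an order $<_f$ on $\tp(x/Nf)$, where $x\models p$, $f$ is finite and $x\ind_Nf$. Let $q=\tp(xf/N)$. For $W\supseteq N$ and $(x,f)\models q$ independent from $W$, say that $W$ \emph{orders} $(x,f)$ if $\tp(x/W)$ has an order which agrees with $<_f$ on $\tp(x/Wf)$. This is preserved under generic extensions. We must show that $N$ orders $(x,f)$.

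\emph{Step 1: some $W$ orders $(x,f)$.} Take a line $\langle f_k:k<\omega\rangle$ over $Nx$ with $f_0=f$, and let $W=Nf_{>0}$. If $x'$ is an independent conjugate of $x$ over $Wf$, the line is $Nxx'$-indiscernible by Lemma \ref{lem:trivial}. So $<_{f_1}$ is as required.

\emph{Step 2: descent.} Let $W$ be a model and $xf\ind_NW$. Suppose that $\nu$ is a monad over $W$, and that $W^*\supseteq W$ orders the realizations of $\nu_{\tp(xf/W)}\rest W^*$, by an order $<^*$. We show that $W$ orders $(x,f)$.

For independent $x_1,x_2\models\tp(x/W)$, put $x_1\prec x_2$ if $\nu_{\tp(x_1x_2/W)}$ says $x_1<^*x_2$. This is a $W$-invariant linear ordering of independent realizations. It agrees with $<_f$ on $\tp(x/Wf)$, as one sees by applying $\nu$ to $x_1x_2f$.

To see that $\prec$ is definable, it suffices to show that it is closed. We claim that $x_1\prec x_2$ iff there is a conjugate $W'$ of $W^*$ over $W$, independent from $x_1x_2$, such that $x_1,x_2$ realize the conjugate ordered type and $x_1<'x_2$. One direction is clear. For the other, choose $f$ such that $<'$ witnesses that $W'$ orders $(x_1,f)$, with $x_1f$ of the given type over $W$. Conjugate so that $x_1x_2fW'$ realizes over $W^*$ the type given by $\nu$. Since $x_1W'\equiv_Wx_2W'$, we get $x_1\equiv_{W^*W'}x_2$. Both $<^*$ and $<'$ agree with $<_f$ on $\tp(x_1/W^*W'f)$. By Lemma \ref{lem:agree} they agree on $\tp(x_1/W^*W')$, so $x_1\prec x_2$.

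\emph{Step 3: propagation.} Let $(c,f_0)$ and $(x,f)$ be two terms of a line over a model $M\supseteq N$ which orders them. Let $W\supseteq Ncf_0$ be a model with $xf\ind_NW$. We show that $W$ orders $(x,f)$.

We may move $M$ so that $M,W,xf$ are independent over $N$. Let $<$ be the order on $P=\tp(c/M)=\tp(x/M)$. Assume $c<x$; the other case is symmetric. Take a Morley sequence of $\rho_{\tp(xfM/W)}$ indexed by $\mathbb Q$, where $\rho$ is an invariant monad over $W$. Let $xfM$ and $x'f'M'$ be two of its terms.

The orders $<$ on $P$ and $<'$ on $P'=\tp(c/M')$ both agree with $<_{f_0}$ on $\tp(c/MM'f_0)$. So they agree on $R=\tp(c/MM')$. By Lemma \ref{lem:branch}, $R$ is cofinal in one of them, say in $P$. Then $\hat x$ is in the span of $R$. Its image $g(\hat x)\in\Cut(P')$ is over $MM'x$ but not over $MM'$, so it is over $M'x$. It induces an order on $\tp(x/M')$ which agrees with $<$ on $\tp(x/MM')$, hence with $<_f$ on $\tp(x/MM'f)$. By Lemma \ref{lem:agree}, $M'$ orders $(x,f)$.

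By indiscernibility, $M'$ orders the pairs from all terms on one side of it. These pairs form a $WM'$-indiscernible Morley sequence. Now apply Claim \ref{cl:monad}(2) and Step 2.

\emph{Step 4.} Let $\mathcal J$ consist of the formulas $\psi(x,f,w)$, with $w$ a parameter, for which there are $\zeta(x,w)$ and $\theta(x,y,w)$ over $Nw$ such that $\psi$ implies $\zeta$ and:
\begin{itemize}
\item $\theta$ linearly orders any three realizations of $p\cup\{\zeta\}$ which, together with $w$, are independent over $N$;
\item if $(x,f)\models q\cup\{\psi\}$, $y\equiv_{Nwf}x$, and $x,y,f,w$ are independent over $N$, then $\theta(x,y,w)\leftrightarrow x<_fy$.
\end{itemize}
This family is open over $N$. By compactness, $W$ orders $(x,f)$ iff $\tp(xf/W)$ contains a member of $\mathcal J$. Let $\pi$ be generated by $\pi_q$ and the negations of the members of $\mathcal J$, and suppose that it is consistent.

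Suppose some $\psi(x,f,w)\in\mathcal J$ contains an $Nw$-indiscernible $\pi$-sequence. It is a line over a model $M\supseteq Nw$. Its second term realizes $\pi$ over some model $W$ containing $N$ and the first term. This contradicts Step 3. So $\pi\subseteq\pi_q$ by Observation \ref{obs:gs}, which contradicts Step 1.

Hence $\pi$ is inconsistent, and every global generic extension of $q$ contains a member of $\mathcal J$. In particular $\nu_q$ does, for any monad $\nu$ over $N$. Step 2 with $W=N$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $E$ be a model and $p\in\bS(E)$. Let $I$ be a dense line in $p$ without endpoints, independent from $d$ and not $Ed$-indiscernible. Then there are an order on $p$ and a cut over $Ed$ which separates two terms of $I$.
\end{lemma}

\begin{proof}
We may assume $d$ finite. By Claims \ref{cl:gap} and \ref{cl:atomic}, there is an atomic $\varphi$-gap $J$ for $d$ over $C=EF$, which equals or fills a gap inserted in $I$. Let $Q=\tp(d/CJ)$. For independent $d_1,d_2\models Q$, write $d_1\to d_2$ if $\neg\varphi(x,d_1)\wedge\varphi(x,d_2)$ holds throughout some filler. This is a closed relation. By Claim \ref{cl:separate}, $d_1\to d_2$ or $d_2\to d_1$.

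\emph{Step 1: on some generic extension of $Q$, only one of the two holds.} Otherwise we can choose successively, for any $n$, independent $d_1,\dots,d_n\models Q$ with $d_i\to d_j$ for all $i\ne j$. Consider lines $L_0+\dots+L_m$ over $C$ such that:
\begin{itemize}
\item the pieces are ordered like $\mathbb Q$ and mutually indiscernible over $C\bar d$, and $L_0L_m\equiv_{C\bar d}J^-J^+$;
\item for each $i$ there is $k(i)$ such that $L_{<k(i)}+L_{\ge k(i)}$ is a $\varphi$-gap for $d_i$.
\end{itemize}
By Lemma \ref{lem:trivial}, $J$ is such a line. Suppose $k(i)=k(j)=k$ with $i\neq j$. By the same lemma, $(L_{<k},L_{\ge k})$ has the type of $(J^-,J^+)$ over $Cd_id_j$. So we can insert a piece separating $d_i$ and $d_j$, in whichever direction we like, and extract. The second condition survives: by atomicity for the $l$ with $k(l)=k$, and by Lemma \ref{lem:distal} for the others.

In this way we make all $k(i)$ distinct. We can then exchange two neighbours, by deleting the pieces between them and inserting a new one. So the $k(i)$ can be put in any order, and $\varphi$ shatters $\{d_1,\dots,d_n\}$. This contradicts dependence.

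\emph{Step 2.} Let $Q'\in\bS(C')$ be the extension from Step 1. On $Q'$ the relation $\to$ is transitive. Indeed, if $d_1\to d_2\to d_3$, extract a filler for the first pair over $d_3$. Since $d_3\not\to d_2$, it witnesses $d_1\to d_3$. So $\to$ is an order on $Q'$. By Theorem \ref{thm:global} it is the restriction of an order on $\tp(d/E)$.

Take $d_1\to d_2$ in $Q'$, witnessed by a $C'd_1d_2$-indiscernible filler $K$. The points of $\tp(d_1/C'K)$ lie below those of $\tp(d_2/C'K)$, so a cut over $C'K$ separates $d_1$ from $d_2$. It is not over $C'$. The set $C'$ and the terms of $K$ are independent over $E$. So by Lemma \ref{lem:cuts} it is a cut $\gamma(x)$ over $Ex$ for a single term $x$ of $K$. It induces an order on $p$, in which ``$\gamma(y)<\hat d$'' is a cut over $Ed$.

The cuts $\gamma(y)$ are strictly monotone along $J^-+K+J^+$. For $y\in J$ they are over $C'$, so they do not separate $d_1$ from $d_2$. Hence those from $J^-$ and those from $J^+$ lie on opposite sides of $d_1$, and so of $d$. By monotonicity the same holds for terms of $I$ on the two sides of the inserted gap.
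\end{proof}

\begin{corollary}\label{cor:monadic}
Let $E\subseteq D$, with $E$ a model. Two distinct extensions of $p\in\bS(E)$ to $D$ which are monadic over $E$ are separated by a cut over $D$ in some order on $p$.
\end{corollary}

\begin{proof}
Let $\nu,\nu'$ be the monads. Fix a model $U\supseteq D$ and an invariant monad $\rho$ over $U$. For types $r,r'$ over $E$ let $r*r'=\tp(yy'/E)$, where
\[
y\models\nu_r\rest U,\qquad y'\models\rho_{\nu'_{r'}\rest U}\rest Uy .
\]
Here $y,y',U$ are independent over $E$, and $*$ commutes with passing to subtuples. So the bracketings of $p*\dots*p$ assign types coherently to the binary shapes. This gives a family indexed by ${}^\omega2$ whose types over $E$ depend only on shapes.

Pull it back along the map $\eta\mapsto1^{\eta(0)}01^{\eta(1)}0\cdots$ from ${}^\omega\omega$. The result is shape-indiscernible over $E$, and all binary shapes occur in it. Since $T$ is treeless, all bracketings give the same type.

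These types define the type $r$ of a line indexed by $\mathbb Q$, and $r*r$ is also the type of a line. Thus there is a line $K+K'$, independent from $D$, with $K$ in $\nu_p\rest D$ and $K'$ in $\nu_p'\rest D$. Apply Lemma \ref{lem:wall}.
\end{proof}

\subsection{Representing treeless dependent theories}\label{sub:rep}

Let $\kappa=|T|$. The following takes the place of the strongly independent decompositions of \cite{CS}.

\begin{definition}
A \emph{construction} is a sequence $\langle b_\alpha,C_\alpha:\alpha<\lambda\rangle$ as follows, where $U_\alpha=\bigcup_{\beta<\alpha}b_\beta$. The tuple $b_\alpha$ and the set $C_\alpha\subseteq U_\alpha$ have size at most $\kappa$, $b_\alpha\ind_{C_\alpha}U_\alpha$, and each step is of one of two kinds:
\begin{enumerate}
\item[(i)] $\tp(b_\alpha/U_\alpha)$ does not split over $C_\alpha$;
\item[(ii)] $C_\alpha$ and $U_\alpha$ are models, $b_\alpha$ is a well-ordered sequence of finite tuples $e_i$, and each $\tp(e_i/U_\alpha e_{<i})$ is monadic over $C_\alpha$.
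\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:construct}
For every model $M$ there is a construction such that $U_\lambda$ is a model containing $M$.
\end{lemma}

\begin{proof}
Let $U$ be the set constructed so far. Every subset of $U$ of size $\le\kappa$ lies in some $C\subseteq U$ of size $\le\kappa$ such that $\tp(U/C)$ is finitely satisfiable in $C$. Apply Claim \ref{cl:fix} to the global generic extensions of the type over $C$ of a model of size $\le\kappa$ containing $C$. It lets us add such a model in a step of kind (i), independently over $C$ from any given set. By repeating this we can complete $U$ to a model. So it suffices to add a given element $x$ when $U$ is a model.

Choose $E\prec U$ of size $\le\kappa$ with $x\ind_EU$, and let $p=\tp(x/E)$. There are at most $\kappa$ orders on $p$. For each of them, Claim \ref{cl:monad}(3) gives monadic types just below and just above $x$, with no cut over $U$ between them. Realize all these types successively, over $Ux$ and the earlier ones. Add the resulting sequence $e$ in a step of kind (ii) with base $E$.

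Next add a model $E'$ in a step of kind (i), with a base $C$ such that $Ee\subseteq C\subseteq E'$ and $E'\ind_CUex$. Then $x\ind_EUE'$.

Let $I$ be a dense line over $E'$ in $\tp(x/E')$, without endpoints and independent from $U$. In every order on $p$ its terms lie between the two chosen members of $e$. So no cut over $U$ separates them, and by Lemma \ref{lem:wall} the line is $U$-indiscernible. Lemma \ref{lem:trivial} over $E$ shows that it is $Ue$-indiscernible. The same lemma over $C$ shows that it is $UE'$-indiscernible.

By Observation \ref{obs:lines}(1), $\tp(x/E')$ therefore has a unique generic extension to $UE'$. Hence $\tp(x/UE')$ does not split over $E'$, and $x$ can be added in a step of kind (i).
\end{proof}

\begin{theorem}\label{thm:rep}
$T$ is representable over linear orders with $\mu=2^{|T|}$.
\end{theorem}

\begin{proof}
Given $M$, take a construction as in Lemma \ref{lem:construct}. For $s\subseteq\lambda$ let $A_s=\bigcup_{\alpha\in s}b_\alpha$. For each $\alpha$ fix $u_\alpha\subseteq\alpha$ of size $\le\kappa$ with $C_\alpha\subseteq A_{u_\alpha}$. Call $s$ \emph{based} if $u_\alpha\subseteq s$ for all $\alpha\in s$. Induction along the construction, using $b_\alpha\ind_{C_\alpha}U_\alpha$, gives
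\begin{equation}\label{eq:ind}
A_s\ind_{A_{s\cap t}}A_t\qquad\text{for based } s,t.
\end{equation}
Call $s$ \emph{full} if it is based and contains, for every consistent formula in one variable over $A_s$, the least $\alpha$ such that $b_\alpha$ contains a solution. Then $A_s$ is a model. Intersections of full sets are full. If $\alpha$ is of kind (ii), then the set $\alpha$ is full.

Let $H(\alpha)$ be the least full set containing $\alpha$; its size is at most $\kappa$. For $a\in M$ let $H(a)=H(\alpha)$ for some $\alpha$ with $a\in b_\alpha$, and fix an enumeration of $H(a)$ of length $\kappa$, possibly with repetitions.

\emph{The colour of $a$.} Relative to the enumeration, it records:
\begin{itemize}
\item the type of $\langle b_\alpha:\alpha\in H(a)\rangle$, and the position of $a$ in this tuple;
\item for $\alpha\in H(a)$, the sets $H(\alpha)$ and $C_\alpha$, the kind of $\alpha$, and, for kind (ii), the division of $b_\alpha$ into the $e_i$;
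\item for $\alpha\in H(a)$ of kind (i), the set of types $\tp(b_\alpha C_\alpha d)$ with $d$ a finite tuple from $U_\alpha$.
\end{itemize}
There are at most $2^\mu$ colours.

\emph{The linear order.} For a full $t$ of size $\le\kappa$ and a type $P\in\bS(A_t)$ with a specified order, let $L(t,P)$ be $\Cut(P)$ with a new element added in every Dedekind cut. Let $I$ be an ordered sum of $\lambda$ and all the $L(t,P)$.

\emph{The tuple $f(a)$.} It contains the enumeration of $H(a)$. For each full $t\subseteq H(a)$ and each ordered $P\in\bS(A_t)$, it also contains the following elements of $L(t,P)$.
\begin{enumerate}
\item[(a)] The cut $\hat y$, for each tuple $y\models P$ from $A_{H(a)}$.
\item[(b)] An element $m$ for each choice of the following data: an $\alpha\in H(a)$ of kind (ii) with $t\subseteq B:=H(\alpha)\cap\alpha$; a term $e_i$ of $b_\alpha$; an order on $\tp(e_i/C_\alpha)$; a generic extension $S\in\bS(A_B)$ of $P$; and a formula over $A_B$ which defines cuts $\delta(y)$ of $\tp(e_i/C_\alpha)$ for $y\models S$, and induces on $S$ the order of $P$. We require, for all $y\models S$,
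\[
\delta(y)<\hat e_i\Rightarrow\hat y<m,\qquad\delta(y)>\hat e_i\Rightarrow\hat y>m .
\]
\end{enumerate}
Such an $m$ exists because $\delta(y)<\delta(y')$ implies $\hat y<\hat y'$, even for dependent $y,y'\models S$. Indeed, take a point $u$ between $\delta(y)$ and $\delta(y')$, and a conjugate $y''>y$ of $y$ over $A_Bu$ independent from $yy'$. Then $y<y''<y'$.

We index the coordinates by codes for these data, relative to the enumeration. There are at most $2^\kappa$ codes, and the colour determines which ones occur.

\emph{Verification.} Let $\langle a_j:j<n\rangle$ and $\langle a_j':j<n\rangle$ have the same colours, and let their images under $f$ have the same order type. Put $s=\bigcup_jH(a_j)$. The enumerations give an order isomorphism $h$ from $s$ onto $\bigcup_jH(a_j')$. We show by induction that $b_\alpha\mapsto b_{h(\alpha)}$, for $\alpha\in s$, is elementary. This gives $\tp(\bar a)=\tp(\bar a')$. So let $\alpha\in H(a_j)$, and let $\sigma$ be an automorphism extending this map on $A_{s\cap\alpha}$.

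Suppose $\alpha$ is of kind (i), and let $d$ be a finite tuple from $A_{s\cap\alpha}$. By the colours, there is $d'$ in $U_{h(\alpha)}$ with $b_\alpha C_\alpha d\equiv b_{h(\alpha)}C_{h(\alpha)}d'$. Then $d'$ and $\sigma(d)$ have the same type over $C_{h(\alpha)}$. By non-splitting, $b_\alpha d\equiv b_{h(\alpha)}\sigma(d)$.

Suppose $\alpha$ is of kind (ii). Let $B=H(\alpha)\cap\alpha$, $b_\alpha=\langle e_i\rangle$ and $\sigma^{-1}(b_{h(\alpha)})=\langle e_i'\rangle$. By induction on $i$, changing $\sigma$, we may assume $e'_{<i}=e_{<i}$. We must show that $e_i$ and $e_i'$ have the same type over $D=A_{s\cap\alpha}e_{<i}$.

Suppose not. Both types are monadic over $C_\alpha$, so by Corollary \ref{cor:monadic} a cut $\delta$ over $D$ separates $e_i$ from $e_i'$. By the colours, $e_i\equiv_{A_Be_{<i}}e_i'$, so $\delta$ is not over $A_Be_{<i}$. Since $e_{<i}\ind_{A_B}A_{s\cap\alpha}$, Lemma \ref{lem:cuts} shows that $\delta$ is over $A_{s\cap\alpha}$.

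Let $\beta\in s\cap\alpha$ be least such that $\delta$ is over $A_{B\cup(s\cap\beta)}b_\beta$. Then $\delta$ is not over $A_{B\cup(s\cap\beta)}$. By \eqref{eq:ind}, $b_\beta$ is independent from this set over $A_{B\cup(H(\beta)\cap\beta)}$. By Lemma \ref{lem:cuts} again, $\delta=\delta(y)$ is over $A_By$ for a finite tuple $y$ from $A_{H(\beta)}$. Note that $H(\beta)\subseteq H(a_k)\cap\alpha$ for some $k$.

Let $t=B\cap H(\beta)$. Then $A_t$ is a model, and $y\ind_{A_t}A_B$ by \eqref{eq:ind}. The cuts $\delta(y)$ induce an order on $S=\tp(y/A_B)$. By Theorem \ref{thm:global}, it is the restriction of an order on $P=\tp(y/A_t)$. So $\hat y$ is a coordinate of $f(a_k)$ by (a), and the element $m$ attached to these data is a coordinate of $f(a_j)$ by (b).

The corresponding coordinates of $f(a_k')$ and $f(a_j')$ are $\widehat{\sigma y}$ and the element $m'$ attached to $h(\alpha),\sigma(e_i'),\sigma S,\sigma\delta$. Both lie in $L(h[t],\sigma P)$. Therefore
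\[
\delta(y)<\hat e_i\iff\hat y<m\iff\widehat{\sigma y}<m'\iff\delta(y)<\hat e_i' ,
\]
contradicting the choice of $\delta$. By Observation \ref{obs:rep}, the colours can be coded into $f$.
\end{proof}

Theorems \ref{thm:nec} and \ref{thm:rep}, with Observation \ref{obs:rep}, prove Theorem \ref{thm:main}.

\subsection{Consequences}

Recall that $T$ is \emph{binary} if every formula is equivalent to a Boolean combination of formulas in two variables.

\begin{corollary}
A binary theory is representable over linear orders iff it is dependent. No theory of a nontrivial ordered abelian group, with any extra structure, is representable by binary relations.
\end{corollary}

\begin{proof}
A binary theory is representable by its $2$-types. In an ordered abelian group, choose $\varepsilon_0\gg\varepsilon_1\gg\dots>0$ in $\mon$, and put $a_\eta=\sum_k\eta(k)\varepsilon_k$ for $\eta$ of finite support. For $x<y<z$ in this family, $y-x<z-y$ holds on left combs and fails on right combs. By compactness and the modelling property \cite[\S3]{KRS}, the theory is not treeless.
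\end{proof}

The next corollary shows that the scarcity of indiscernibles found in \cite{KS1,KS2} cannot occur in a dependent theory without trees.

\begin{corollary}
Let $T$ be dependent and treeless, and $\mu\ge2^{|T|}$. Every sequence of $(2^\mu)^+$ tuples of length at most $\mu$ has an indiscernible subsequence of length $\mu^+$. If $\lambda>\mu$ is weakly compact, every sequence of $\lambda$ such tuples has an indiscernible subsequence of length $\lambda$.
\end{corollary}

\begin{proof}
Colour pairs of tuples by the order type of their images under $f$. A homogeneous subsequence is indiscernible.
\end{proof}

\section{Appendix - a combinatorial claim}

Branches $\eta_0<\eta_1<\cdots$ form a \emph{fan} if all their pairwise meets are equal. They form a \emph{right comb} if the meets $\eta_i\wedge\eta_{i+1}$ strictly increase, and a \emph{left comb} if they strictly decrease.

\begin{lemma}\label{lem:tree}
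Let $\chi$ be infinite and $\lambda=(2^\chi)^+$. For every colouring $c$ of the pairs from ${}^{\chi^+}\lambda$ by $\chi$ colours, there are an infinite fan and an infinite right comb which are monochromatic in the same colour.
\end{lemma}

\begin{proof}
By induction on $\xi<\chi^+$, choose increasing elementary submodels $N_\xi$ of a large $(H(\Theta),\in)$ and ordinals $\eta(\xi)<\lambda$. We require that $N_\xi$ has size $2^\chi$, is closed under $\chi$-sequences, and contains $c$, all colours and $\eta\rest\xi$. We put $\eta(\xi)=\sup(N_\xi\cap\lambda)$.

Having defined $\eta$, choose branches $\nu^\xi\in N_\xi$ by induction on $\xi$ as follows. First choose $\nu^\xi_\zeta\in N_\xi$ for $\zeta<\chi^+$ such that:
\begin{itemize}
\item $\nu^\xi_\zeta$ extends $\eta\rest\xi$, and $\nu^\xi_\zeta(\xi)$ increases with $\zeta$;
\item $c(\rho,\nu^\xi_\zeta)=c(\rho,\eta)$ for all $\rho\in\{\nu^\xi_{\zeta'}:\zeta'<\zeta\}\cup\{\nu^{\xi'}:\xi'<\xi\}$.
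\end{itemize}
This is possible by elementarity: the list of requirements belongs to $N_\xi$, and $\eta$ satisfies it. Some colour $i_\xi$ equals $c(\nu^\xi_\zeta,\eta)$ for infinitely many $\zeta$. The corresponding branches form a fan of colour $i_\xi$. Let $\nu^\xi$ be one of them.

Some colour $i$ equals $i_\xi$ for infinitely many $\xi$. For two such indices $\xi<\xi'$, the branch $\nu^\xi$ splits to the left of $\nu^{\xi'}$ at level $\xi$, and $c(\nu^\xi,\nu^{\xi'})=c(\nu^\xi,\eta)=i$. So these $\nu^\xi$ form a right comb of colour $i$.
\end{proof}

\begin{thebibliography}{KRS}

\bibitem[Ch]{Ch} A. Chernikov, \emph{${\rm SOP}_2={\rm SOP}_3$}, arXiv:2608.13291.

\bibitem[CK]{CK} A. Chernikov and I. Kaplan, \emph{Forking and dividing in ${\rm NTP}_2$ theories}, J. Symb. Log. 77 (2012), 1--20.

\bibitem[CS]{CS} M. Cohen and S. Shelah, \emph{Stable theories and representation over sets}, Math. Log. Q. 62 (2016), 140--154; arXiv:0906.3050.

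\bibitem[KRS]{KRS} I. Kaplan, N. Ramsey and P. Simon, \emph{Generic stability independence and treeless theories}, Forum Math. Sigma 12 (2024); arXiv:2305.01296.

\bibitem[KS1]{KS1} I. Kaplan and S. Shelah, \emph{Examples in dependent theories}, J. Symb. Log. 79 (2014), 585--619.

\bibitem[KS2]{KS2} I. Kaplan and S. Shelah, \emph{A dependent theory with few indiscernibles}, Israel J. Math. 202 (2014), 59--103.

\bibitem[Sh]{Sh} S. Shelah, \emph{Superstable theories and representation}, Sarajevo J. Math. 16(29) (2020), 71--82; arXiv:1412.0421.

\bibitem[Si13]{Si13} P. Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic 164 (2013), 294--318.

\bibitem[Si15]{Si15} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem[Si20]{Si20} P. Simon, \emph{Type decomposition in NIP theories}, J. Eur. Math. Soc. 22 (2020), 455--476.

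\bibitem[Si21]{Si21} P. Simon, \emph{Linear orders in NIP structures}, Adv. Math. 393 (2021); arXiv:1807.07949.

\bibitem[Si22]{Si22} P. Simon, \emph{NIP $\omega$-categorical structures: the rank 1 case}, Proc. Lond. Math. Soc. 125 (2022).

\end{thebibliography}

\end{document}
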